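\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[lem]{{\slshape Example}}

\begin{document}

\noindent{\bfseries 2020MSC} 20D20, 20D10, 20D40

\begin{center}
{\bfseries An existence criterion for Sylow systems of finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
{\bfseries Abstract.} Given a graph on a set of primes, we ask whether Sylow
subgroups of a finite group can be chosen so as to permute along all its edges
at once. For a chordal graph we prove that it suffices to have a Hall subgroup
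for each edge separately. For every non-chordal graph on primes greater than $3$
this fails, and the problem is NP-complete. We also extend P.~Hall's
existence theorem for Sylow systems from solvable groups to all finite groups
whose non-abelian composition factors are isomorphic, and show that it does not
extend to all groups with two non-abelian composition factors.
\end{small}

\section{Introduction}

Groups in this paper are finite, $\pi$ stands for a set of primes, and $\pi(G)$
is the set of primes dividing $|G|$. A \emph{$\pi$-Hall subgroup} is a subgroup
whose order involves only primes from $\pi$ and whose index involves none of
them. As in \cite{Hall56}, we write $G\in E_\pi$ if $G$ has such subgroups, and
$G\in C_\pi$ if they form a single conjugacy class. For a section $A/B$ of $G$,
the automorphisms of $A/B$ induced by $N_G(A)\cap N_G(B)$ form the group
$\Aut_G(A/B)$.

By a \emph{graph} we mean a finite simple graph whose vertices are primes. A
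\emph{hole} is an induced cycle of length at least $4$, and a graph without
holes is \emph{chordal}. A \emph{Sylow $\Delta$-system} of $G$, for a graph
$\Delta$, consists of one Sylow $r$-subgroup $P_r$ of $G$ for each vertex $r$,
subject to
$$P_rP_s=P_sP_r\quad\text{for every edge }\{r,s\}\text{ of }\Delta.$$
We write $G\in E_\Delta$ if such a system exists. The \emph{Hall graph}
$\Gamma(G)$ has vertex set $\pi(G)$, two primes $r,s$ being adjacent when
$G\in E_{\{r,s\}}$. A Sylow $\Gamma(G)$-system is called simply a \emph{Sylow
system} of $G$. Its members permute for every pair of primes for which any two
Sylow subgroups do.

The Hall graph of a solvable group is complete, so for solvable groups this is
the classical notion, also known as a Sylow basis. Complete graphs are well
understood in arbitrary groups.

\begin{thm}\label{Complete}
Let $\Delta$ be the complete graph on $\pi$. The following conditions on a group
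$G$ are equivalent:
\begin{itemize}
\item[{\em (a)}] $G\in E_\Delta$.
\item[{\em (b)}] $G$ has a solvable $\pi$-Hall subgroup.
\item[{\em (c)}] $G\in E_{\{r,s\}}$ for all $r,s\in\pi$.
\end{itemize}
The product of the members of any Sylow $\Delta$-system is a solvable $\pi$-Hall
subgroup.
\end{thm}

The equivalence of (a) and (b) and the last assertion are due to P.~Hall
\cite{Hall37}. That (c) implies (b) was conjectured for $\pi=\pi(G)$ in
\cite{Hall56}, proved in that case by Arad and Ward \cite{AW}, and proved in
general by Buturlakin and Khramova \cite{BK}. Thus a Sylow system of $G$
displays, all at once, a solvable $\pi$-Hall subgroup for every $\pi$ for which
there is one.

The existence of a single Hall subgroup is governed by the next theorem.
Sufficiency in its first assertion was shown by Gross \cite{GrossEx}, and the
rest by Revin and Vdovin \cite[Corollaries~5, 8 and~9]{RV}.

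\begin{thm}\label{Single}
Suppose that the composition series $1=G_0<\ldots<G_n=G$ refines a chief series.
Then $G\in E_\pi$ if and only if $\Aut_G(G_i/G_{i-1})\in E_\pi$ for all $i$. The
class $E_\pi$ is a formation, and $\pi$-Hall subgroups of a quotient of an
$E_\pi$-group lift to $\pi$-Hall subgroups of the group.
\end{thm}

For several sets of primes, Yang and Buturlakin \cite{YB} proved that
$E_{\pi}\cap E_{\sigma}\subseteq E_{\pi\cap\sigma}$. This gives a further Hall
subgroup but does not control its position relative to the others. We ask when
solvable Hall subgroups for different sets of primes can be built from the same
Sylow subgroups. Our main result is the following.

\begin{thm}\label{Main}
Let $\Delta$ be a chordal graph. A group $G$ satisfies $E_\Delta$ if and only if
$G\in E_{\{r,s\}}$ for every edge $\{r,s\}$ of $\Delta$. In this case every
Sylow $\Delta$-system of a quotient of $G$ is the image of a Sylow
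$\Delta$-system of~$G$.
\end{thm}

\begin{cor}\label{Criterion}
The following statements hold for every chordal graph $\Delta$.
\begin{itemize}
\item[{\em (a)}] $E_\Delta$ is the intersection of the classes $E_{\{r,s\}}$
over the edges of $\Delta$.
\item[{\em (b)}] Whenever a composition series $1=G_0<\ldots<G_n=G$ refines a
chief series, $G\in E_\Delta$ if and only if $\Aut_G(G_i/G_{i-1})\in E_\Delta$
for all~$i$.
\item[{\em (c)}] $E_\Delta$ is a formation.
\item[{\em (d)}] If $G/\Phi(G)\in E_\Delta$, then $G\in E_\Delta$.
\end{itemize}
\end{cor}

Hall graphs of simple groups turn out to be chordal. This leads to an extension
of Hall's theorem in which nothing is assumed about Hall subgroups.

\begin{thm}\label{OneFactor}
Suppose that all non-abelian composition factors of $G$ are isomorphic. Then
$\Gamma(G)$ is chordal and $G$ has a Sylow system. In other words, there are
Sylow subgroups $P_r$, $r\in\pi(G)$, such that whenever $G$ has a solvable
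$\pi$-Hall subgroup, the product of the $P_r$ with $r\in\pi\cap\pi(G)$ is one.
\end{thm}

Neither restriction can be dropped. Example~\ref{Two} is a group with two
non-abelian composition factors and no Sylow system. Non-solvable Hall subgroups
cannot be included: as observed in \cite{YB}, $\Sym_7$ has a $\{2,3\}$-Hall
subgroup, while its $\{2,3,5\}$-Hall subgroups $\Sym_6$ have none.

Our last theorem shows that, for graphs on primes greater than $3$, each part of
Corollary~\ref{Criterion} is equivalent to chordality.

\begin{thm}\label{Converse}
Let $\Delta$ be a non-chordal graph whose vertices are greater than~$3$. Then
all four statements of Corollary~{\em\ref{Criterion}} are false for $\Delta$.
Moreover, it is NP-complete to decide whether a permutation group given by
generators satisfies~$E_\Delta$.
\end{thm}

Theorems~\ref{Main} and~\ref{OneFactor} place no restriction on the primes. We
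do not determine which non-chordal graphs containing $2$ or $3$ satisfy the
statements of Corollary~\ref{Criterion}.

The proof of Theorem~\ref{Converse} is elementary. The other results use
Theorem~\ref{Complete} and the description of Hall subgroups of simple groups,
and so rest on the classification of finite simple groups. Their key step is the
next lemma.

\begin{lem}\label{Simple}
Let $S$ be a non-abelian simple group.
\begin{itemize}
\item[{\em (a)}] $\Gamma(S)$ is chordal. If $\{2,3\}$ is an edge, the graph
remains chordal when this edge is deleted.
\item[{\em (b)}] Call a clique of $\Gamma(S)$ \emph{exceptional} if it is
maximal and equals $\{2,3\}$. To every other clique $\pi$ one can assign an
$\Aut(S)$-invariant conjugacy class $\K_\pi(S)$ of solvable $\pi$-Hall subgroups
of $S$ so that, for $\sigma\subseteq\pi$, the $\sigma$-Hall subgroups of members
of $\K_\pi(S)$ lie in~$\K_\sigma(S)$.
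\end{itemize}
\end{lem}

Conditions of chordal type are known to separate local from global consistency
for probability measures \cite{Vor} and for relational databases \cite{BFMY},
and we borrow from those settings the idea of gluing one clique at a time. The
counterexamples use the standard extension defined by a cup product of two
$1$-cocycles. A related fact is that a graph product of non-trivial finite
groups is virtually free exactly when the graph is chordal~\cite{LS}.

\section{Notation and preliminary results}

Hall's theorems on solvable groups and the Schur--Zassenhaus theorem are used
without reference. Recall in particular that if $K_r$ is an $r$-complement of a
solvable $\pi$-group for each $r\in\pi$, then the intersections
$\bigcap_{r\ne s}K_r$, $s\in\pi$, are pairwise permutable Sylow subgroups
\cite{Hall37}. Recall also that a Hall subgroup induces Hall subgroups in normal
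subgroups and in quotients. We regard the empty set as a clique.

\begin{lem}\label{Known}
\begin{itemize}
\item[{\em (a)}] If $2\notin\pi$, then $E_\pi=C_\pi$
{\em\cite[Theorem~A]{GrossConj}}.
\item[{\em (b)}] The class $C_\pi$ is closed under extensions
{\em\cite[Proposition~5.1]{Survey}}.
\item[{\em (c)}] If $G\in E_\pi$ and $N\unlhd G$, then $G=N\,N_G(K)$ for some
$\pi$-Hall subgroup $K$ of $N$ {\em\cite{Frattini}}.
\item[{\em (d)}] A non-empty chordal graph has a vertex whose neighbours form a
clique~{\em\cite{Dirac}}.
\end{itemize}
\end{lem}

We count the Tits group among the sporadic groups, and regard $\Sp_4(2)'$,
$G_2(2)'$ and ${}^2G_2(3)'$ as $\Alt_6$, $\PSU_3(3)$ and $\PSL_2(8)$. Orthogonal
groups have dimension at least $7$. Let $S$ be a simple group of Lie type over
$\F_q$ in characteristic $p$. Put $\varepsilon=-1$ if $S=\PSU_n(q)$ and
$\varepsilon=1$ otherwise. For a prime $r\ne p$, let $e(r)$ be the
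multiplicative order of $\varepsilon q$ modulo $r$, or modulo $4$ if $r=2$. The
sets
$$\pi_e=\{r\in\pi(S)\setminus\{p\}\mid e(r)=e\}$$
are called \emph{layers}. The partition into layers does not depend on the
sign~$\varepsilon$.

We need the following part of the description of Hall subgroups in simple
groups, which is collected in \cite[Appendix~1]{Survey}. For (a) and (b) see
\cite[Theorem~A4]{Hall56}, \cite[Theorem~6.14]{GrossHall} and
\cite[Section~4]{RV06}; for (c) see \cite[Theorem~8.3]{Survey}. For odd $r$,
part (d) is \cite[Theorem~1]{VR02}, and (e) is read from the arithmetic
conditions reproduced in \cite[Section~2]{MRV}. For $r=2$ both are contained in
\cite[Section~5]{RV06}.

\begin{lem}\label{List}
Let $S$ be a non-abelian simple group.
\begin{itemize}
\item[{\em (a)}] If $S=\Alt_n$, then $\Gamma(S)$ has no edges unless
$n\in\{5,7,8\}$. For these $n$ the only edge is $\{2,3\}$, and
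$S\in C_{\{2,3\}}$.
\item[{\em (b)}] If $S\ne J_1$ is sporadic, then $\Gamma(S)$ is a forest in
which $2$ has no neighbour other than $3$. The edges of $\Gamma(J_1)$ are
$\{2,3\}$, $\{2,7\}$, $\{3,7\}$, $\{3,5\}$, $\{3,19\}$, $\{5,11\}$, and the
$\{2,7\}$- and $\{2,3,7\}$-Hall subgroups of $J_1$ lie in Sylow
$2$-normalizers $2^3{:}7{:}3$.
\end{itemize}
Now let $S$ be of Lie type over $\F_q$ in characteristic $p$.
\begin{itemize}
\item[{\em (c)}] If $p\in\pi$, then a $\pi$-Hall subgroup of $S$ is parabolic or
lies in a Borel subgroup.
\item[{\em (d)}] Let $H$ be an $\{r,t\}$-Hall subgroup of $S$, where
$r,t\in\pi(S)\setminus\{p\}$, $r<t$ and $t\geq5$. Then either $H$ has an abelian
normal Sylow $t$-subgroup, or $S={}^2G_2(q)$, $\{r,t\}=\{2,7\}$ and $H$ has a
normal Sylow $2$-subgroup.
\item[{\em (e)}] Suppose in {\em (d)} that $S$ is not a Suzuki or Ree group and
that $e(r)\ne e(t)$. Then $r$ is odd and one of the following holds:
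\begin{itemize}
\item[{\em (i)}] $S$ is linear or unitary, $e(r)=r-1$ and $e(t)\in\{1,r\}$;
\item[{\em (ii)}] $S=\mathrm{P}\Omega^-_{4f}(q)$ with $f\geq3$ odd,
$\{e(r),e(t)\}=\{f,2f\}$, and $S$ has an abelian $(\pi_f\cup\pi_{2f})$-Hall
subgroup.
\end{itemize}
\end{itemize}
\end{lem}

The next lemma belongs to the theory of Sylow tori; see \cite{BM},
\cite[Sections~5 and~8]{Malle} and \cite{EM}. In both parts $N_S(T)$ is the
normalizer of a Sylow torus.

\begin{lem}\label{Tori}
Let $S$ be a simple group of Lie type in characteristic $p$, and let $T\neq1$ be
a Sylow $t$-subgroup of $S$, where $t\geq5$ and $t\ne p$.
\begin{itemize}
\item[{\em (a)}] If $S$ is a Suzuki or Ree group, then $N_S(T)$ is an extension
of an abelian group by a $\{2,3\}$-group. In particular it is solvable.
\item[{\em (b)}] Suppose that $S$ is not a Suzuki or Ree group and that $T$ is
abelian. Then $N_S(T)$ contains a Sylow $r$-subgroup of $S$ for every
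$r\in\pi_{e(t)}$. If $e(t)\leq2$, then $N_S(T)$ is an extension of an abelian
group by a Weyl group.
\end{itemize}
\end{lem}

In the rest of this section we encode bilinear equations over $\F=\F_2$ in
groups. Fix a graph $\Delta$ whose vertices are greater than $3$, and a hole in
it with vertices $a,b,c,d_1,\ldots,d_m$ in cyclic order, where $m\geq1$.

For distinct non-adjacent vertices $r,s$ of $\Delta$, Dirichlet's theorem gives
a prime $\ell$ congruent to $1$ modulo $r$, to $-1$ modulo $s$, and to $2$
modulo every other vertex. Put $S(r,s)=\PSL_2(\ell)$. The only vertices dividing
$|S(r,s)|$ are $r$ and $s$. By Dickson's list, the order of a subgroup of odd
order divides $\ell(\ell-1)$ or $\ell+1$. Hence a Sylow $r$-subgroup and a Sylow
$s$-subgroup of $S(r,s)$ always generate a subgroup of even order. Put
$$X=S(a,c),\qquad Y=S(b,d_1)\times\ldots\times S(b,d_m).$$
No simple factor has order divisible by both ends of an edge of $\Delta$, so
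these factors and $X\times Y$ satisfy~$E_\Delta$.

Let $\beta\colon\F^{n+1}\times\F^{n+1}\to\F^k$ be a bilinear map, with the
coordinates of $\F^{n+1}$ numbered $0,\ldots,n$. Call $\beta$ \emph{satisfiable}
if $\beta(\xi,\eta)=0$ for some $\xi,\eta$ with $\xi_0=\eta_0=1$. Let $I_X$ and
$I_Y$ be the augmentation ideals of $\F X$ and $\F Y$, viewed as left modules,
and put
$$U=I_X^{\oplus(n+1)},\qquad V=I_Y^{\oplus(n+1)},\qquad
W=(I_X\otimes I_Y)^{\oplus k}.$$
Replacing each monomial $\xi_i\eta_j$ by $u_i\otimes v_j$ gives a bilinear map
$U\times V\to W$, again denoted by $\beta$. It satisfies
$xy\,\beta(u,v)=\beta(xu,yv)$ for $x\in X$ and $y\in Y$. Therefore the product
\begin{multline}\label{Product}
(x,y,u,v,w)(x',y',u',v',w')\\
=\bigl(xx',\ yy',\ u+xu',\ v+yv',\ w+xyw'+\beta(u,yv')\bigr)
\end{multline}
is associative, and it makes $X\times Y\times U\times V\times W$ a group. Let
$G(\beta)$ be the subgroup defined by $u_0=x-1$ and $v_0=y-1$. It maps onto
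$X\times Y$, and the kernel is a $2$-group.

\begin{lem}\label{Encoding}
$G(\beta)\in E_\Delta$ if and only if $\beta$ is satisfiable.
\end{lem}

\noindent{\bfseries Proof.} Suppose that $\beta(\xi,\eta)=0$ and
$\xi_0=\eta_0=1$. The elements
$$(x,\ y,\ (x-1)\xi,\ (y-1)\eta,\ 0)$$
form a subgroup of $2$-power index isomorphic to $X\times Y$. So
$G(\beta)\in E_\Delta$.

Conversely, let $(P_r)$ be a Sylow $\Delta$-system of $G(\beta)$. Denote by
$A,C\leq X$ and $B,D_j\leq Y$ the images of $P_a,P_c$ and $P_b,P_{d_j}$.

We first choose two linear functionals. An element of $\F X$ fixed by both $A$
and $C$ has augmentation $0$, because $|\langle A,C\rangle|$ is even. So there
is a functional $\lambda$ on $\F X$ that equals the augmentation on $A$-fixed
elements and vanishes on $C$-fixed elements. Choose such a functional for each
factor of $Y$, with the projection of $B$ in place of $A$ and with $D_j$ in
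place of $C$. Their tensor product $\mu$ is a functional on $\F Y$ that equals
the augmentation on $B$-fixed elements and vanishes on $D_j$-fixed elements for
every~$j$.

Thus $\lambda$ kills the elements of $I_X$ fixed by $A$ or by $C$, and $\mu$
kills the elements of $I_Y$ fixed by $B$ or by some $D_j$. Each of these
subgroups acts on only one tensor factor of $I_X\otimes I_Y$, so
$\lambda\otimes\mu$ kills its fixed elements there. For
$\omega=(u,v,w)\in U\times V\times W$ put, coordinatewise,
$$\xi(\omega)=\lambda(u),\qquad \eta(\omega)=\mu(v),\qquad
\zeta(\omega)=(\lambda\otimes\mu)(w).$$

The last three components of \eqref{Product} define an action of $G(\beta)$ on
$U\times V\times W$. Suppose that $P_r$ fixes both $\omega=(u,v,w)$ and
$\omega'=(u',v',w')$, and let $g=(x,y,u_g,v_g,w_g)\in P_r$. If $r\in\{a,c\}$,
then $y=1$ and
\begin{gather*}
u_g=(1+x)u=(1+x)u',\\
w_g=(1+x)\bigl(w+\beta(u,v)\bigr)=(1+x)\bigl(w'+\beta(u,v')\bigr).
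\end{gather*}
So the image of $P_r$ fixes $u+u'$ and $w+w'+\beta(u,v+v')$, and we obtain
\begin{equation}\label{AC}
\xi(\omega)=\xi(\omega'),\qquad
\zeta(\omega)+\zeta(\omega')=
\beta\bigl(\xi(\omega),\eta(\omega)+\eta(\omega')\bigr).
\end{equation}
If $r\in\{b,d_1,\ldots,d_m\}$, then $x=1$ and hence $u_g=0$. Now the image of
$P_r$ fixes $v+v'$ and $w+w'$, so
\begin{equation}\label{BD}
\eta(\omega)=\eta(\omega'),\qquad \zeta(\omega)=\zeta(\omega').
\end{equation}

By \eqref{Product}, a subgroup $H$ of odd order fixes the point
$\sum_{h\in H}(u_h,v_h,w_h)$. Attach this point, with $H=P_rP_s$, to each edge
$\{r,s\}$ of the hole. Let $\xi^{(i)},\eta^{(i)},\zeta^{(i)}$, for $i=1,2,3,4$,
be the values at the points attached to $\{a,b\}$, $\{b,c\}$, $\{c,d_1\}$,
$\{d_m,a\}$ respectively. Applying \eqref{BD} at $b,d_1,\ldots,d_m$ gives
$$\eta^{(1)}=\eta^{(2)},\quad \zeta^{(1)}=\zeta^{(2)},\quad
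\eta^{(3)}=\eta^{(4)},\quad \zeta^{(3)}=\zeta^{(4)}.$$
Applying \eqref{AC} at $a$ and at $c$ then gives
$$\beta(\xi^{(1)},\eta^{(1)}+\eta^{(3)})=\zeta^{(1)}+\zeta^{(3)}
=\beta(\xi^{(2)},\eta^{(1)}+\eta^{(3)}).$$
Hence $\beta(\xi^{(1)}+\xi^{(2)},\eta^{(1)}+\eta^{(3)})=0$. Write $\widehat L$
for the sum of the elements of a subgroup $L$. By the definition of $G(\beta)$,
the $0$th coordinates of the two arguments are
$\lambda(\widehat A+\widehat C)=1$ and $\mu(\widehat B+\widehat{D_1})=1$. So
$\beta$ is satisfiable.\qed

\begin{exmp}\label{Two}
Let $\Delta$ be the cycle with $a=7$, $b=17$, $c=5$, $d_1=13$. We may take
$X=\PSL_2(29)$ and $Y=\PSL_2(103)$. Let $n=0$ and $\beta=\xi_0\eta_0$. Then
$G=G(\beta)$ is an extension of an elementary abelian $2$-group by $X\times Y$.
It has cyclic Hall subgroups of orders $7\cdot17$, $17\cdot5$, $5\cdot13$ and
$13\cdot7$, so $\Delta$ is a subgraph of $\Gamma(G)$. By Lemma~\ref{Encoding},
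$G$ has no Sylow system.
\end{exmp}

\section{Proofs of the main results}

\noindent{\bfseries Proof of Lemma \ref{Simple}.} We begin with the defining
characteristic. Let $S$ be of Lie type in characteristic $p$, with Borel
subgroup $B$. We claim the following.

\begin{itemize}
\item[$(*)$] \emph{Either $\{2,3\}$ is the only edge of $\Gamma(S)$ containing
$p$, or for every neighbour $s$ of $p$ all $\{p,s\}$-Hall subgroups lie in
conjugates of $B$. In the second case the neighbours of $p$ form a clique of odd
primes.}
\end{itemize}

Suppose that a $\{p,s\}$-Hall subgroup $H$ lies in no Borel subgroup. By
Lemma~\ref{List}(c) it is a solvable parabolic subgroup properly containing a
Borel subgroup. It therefore has a section $\PSL_2(2)$, $\PSL_2(3)$ or
$\PSU_3(2)$. So $\{p,s\}=\{2,3\}$ and $B$ is a $\{2,3\}$-group. Any other
neighbour of $p$ would exceed $3$ and, by what we have just shown, divide $|B|$.
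Hence there is none. In the second case of $(*)$, the solvable group $B$
contains a Sylow $s$-subgroup of $S$ for every neighbour $s$, so the neighbours
form a clique. They are odd, since $|S:B|$ is even for odd $p$. This
proves~$(*)$.

\smallskip
(a) By Lemma~\ref{List}(a),(b) we may assume that $S$ is of Lie type. Suppose
that $Z$ is a hole in $\Gamma(S)$, or in $\Gamma(S)$ with the edge $\{2,3\}$
deleted. By $(*)$, $p\notin Z$.

Let $S$ be a Suzuki or Ree group, so that $p\in\{2,3\}$. The largest vertex $t$
of $Z$ is then at least $11$. Let $T$ be a Sylow $t$-subgroup and let $r,s$ be
the neighbours of $t$ on $Z$. By Lemma~\ref{List}(d), $N_S(T)$ contains Sylow
$r$- and $s$-subgroups of $S$, and by Lemma~\ref{Tori}(a) it is solvable. So
$\{r,s\}$ is an edge different from $\{2,3\}$. This is a chord of $Z$, a
contradiction.

For the other groups, call a prime $t\in\pi(S)\setminus\{p\}$ \emph{large} if
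$t\geq5$ and the Sylow $t$-subgroups are abelian. By Lemma~\ref{List}(d), the
greater end of every edge of $Z$ other than $\{2,3\}$ is large. By
Lemma~\ref{Tori}(b), a large prime is adjacent to all other primes of its layer.
Consequently $Z$ is not contained in one layer. So $Z$ has at least two
\emph{crossing} edges, that is, edges whose ends lie in different layers. Each
crossing edge other than $\{2,3\}$ is described by Lemma~\ref{List}(e). Note
that $\{2,3\}\setminus\{p\}\subseteq\pi_1\cup\pi_2$.

If $Z$ has an edge of type (ii), then it meets $\pi_f\cup\pi_{2f}$. This set is
a clique, and no edge of $Z$ leaves it, which is impossible. Hence $S$ is linear
or unitary, and each crossing edge of $Z$ is $\{2,3\}$ or has type~(i).

Suppose that $Z$ meets $\pi_e$ for an odd $e>1$. Since $r-1$ is even for odd
$r$, every edge of $Z$ leaving $\pi_e$ joins a large prime of $\pi_e$ to the
prime $e$. Thus $e\in Z$, and the path $Z\setminus\{e\}$ lies in $\pi_e$. A
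neighbour of $e$ on $Z$ is large, so it is adjacent to all other vertices of
$Z$, a contradiction.

It follows that each crossing edge of $Z$ joins $\pi_1$ to a layer $\pi_e$ with
$e$ even. Fix such a layer met by $Z$. All edges of $Z$ leaving $\pi_e$ have the
same end $v$ in $\pi_e$. Indeed, this end is $e+1$ if $e+1\in\pi_e$, and
otherwise the only possible edge is $\{2,3\}$. The path $Z\setminus\{v\}$ meets
$\pi_1$, so it misses $\pi_e$. Hence both neighbours of $v$ on $Z$ lie in
$\pi_1$. At least one of the two edges at $v$ has type (i), so one of these
neighbours is large. They are therefore adjacent, and this contradiction
proves~(a).

\smallskip
(b) Let $\pi\ne\{2,3\}$ be a clique. By Theorem~\ref{Complete}, $S$ has solvable
$\pi$-Hall subgroups. We show that they are conjugate, except possibly when
$S={}^2G_2(q)$ and $\pi=\{2,7\}$. By Sylow's theorem, Lemma~\ref{Known}(a) and
Lemma~\ref{List}(a),(b), we may assume that $S$ is of Lie type, $2\in\pi$, and
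the largest prime $t$ of $\pi$ is at least $5$. Let $H$ be a solvable $\pi$-Hall
subgroup, with pairwise permutable Sylow subgroups $P_r$, $r\in\pi$.

If $p\in\pi$, then the second case of $(*)$ holds. Every $P_r$ normalizes $P_p$,
so $H$ lies in the Borel subgroup $N_S(P_p)$. Conjugacy follows because Borel
subgroups are solvable and conjugate.

Let $p\notin\pi$. As $5$ does not divide $|{}^2G_2(q)|$, Lemma~\ref{List}(d)
shows that $H\leq N_S(P_t)$ and that $P_t$ is abelian, outside the excluded
case. It suffices to prove that $N_S(P_t)\in C_\pi$. For Suzuki and Ree groups
this follows from Lemma~\ref{Tori}(a). For the others $e(t)=e(2)\leq2$ by
Lemma~\ref{List}(e). By Lemma~\ref{Tori}(b), a non-abelian composition factor
$L$ of $N_S(P_t)$ is then alternating or is one of
$$\PSU_4(2),\qquad \Sp_6(2),\qquad \Omega_8^+(2).$$
In these three groups the vertex $2$ of the Hall graph is isolated. Indeed,
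their Borel subgroups are $\{2,3\}$-groups, so by $(*)$ the only possible
neighbour is $3$; and they have no subgroups of index $5$, $35$ and $175$
respectively \cite{Atlas}. Since $H$ induces a solvable Hall subgroup in $L$,
the set $\pi\cap\pi(L)$ is a clique of $\Gamma(L)$ containing $2$. So it is
$\{2\}$, or $L$ is alternating and it is $\{2,3\}$. In both cases $L\in C_\pi$,
and Lemma~\ref{Known}(b) gives $N_S(P_t)\in C_\pi$.

Outside the excluded case, let $\K_\pi(S)$ be the class of all solvable
$\pi$-Hall subgroups. Now let $S={}^2G_2(q)$ and $\pi=\{2,7\}$. Every $\pi$-Hall
subgroup has a normal Sylow $7$-subgroup or a normal Sylow $2$-subgroup, and by
Sylow's theorem those of the same kind are conjugate. Let $\K_\pi(S)$ consist of
those of the first kind if there are any, and of those of the second kind
otherwise. A clique properly containing $\{2,7\}$ does not contain $3$, by
$(*)$, so its largest prime $t$ exceeds $7$. The corresponding solvable Hall
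subgroups lie in Sylow $t$-normalizers, and so have normal Sylow $7$-subgroups
by Lemma~\ref{Tori}(a). Hence the classes defined so far are
$\Aut(S)$-invariant and compatible with one another as required.

It remains to define $\K_{\{2,3\}}(S)$ when $\{2,3\}$ is a non-maximal clique.
Any two common neighbours $r,s$ of $2$ and $3$ are adjacent, for otherwise
$2,r,3,s$ would be a hole after deletion of the edge $\{2,3\}$, contrary to (a).
So $\{2,3\}$ lies in a unique maximal clique $\rho$. The $\{2,3\}$-Hall
subgroups of the members of $\K_\rho(S)$ form one $\Aut(S)$-invariant conjugacy
class, which we take for $\K_{\{2,3\}}(S)$. If
$\{2,3\}\subsetneq\pi\subseteq\rho$, each member of $\K_\pi(S)$ lies in a member
of $\K_\rho(S)$, so compatibility is preserved.\qed
\medskip

\noindent{\bfseries Proof of Theorem \ref{Main}.} If $(P_r)$ is a Sylow
$\Delta$-system, then $P_rP_s$ is an $\{r,s\}$-Hall subgroup for every edge
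$\{r,s\}$. Conversely, suppose that $G\in E_{\{r,s\}}$ for every edge. This
hypothesis passes to quotients, and the trivial group satisfies $E_\Delta$. By
induction, both assertions will follow once we show that a Sylow $\Delta$-system
$(\overline P_r)$ of $G/N$ lifts to $G$ when $N$ is a minimal normal subgroup.

\smallskip
\emph{Step 1. To each clique $\pi$ of $\Delta$ one can assign a $G$-invariant
$N$-conjugacy class $\K_\pi$ of solvable $\pi$-Hall subgroups of $N$ so that,
for $\sigma\subseteq\pi$, the $\sigma$-Hall subgroups of members of $\K_\pi$ lie
in $\K_\sigma$.}

This is clear if $N$ is abelian. Let $N=S_1\times\ldots\times S_n$, where each
$S_i$ is isomorphic to a non-abelian simple group $S$. Then $\pi\cap\pi(S)$ is a
clique of $\Gamma(S)$. If it is not exceptional, transport
$\K_{\pi\cap\pi(S)}(S)$ to each $S_i$. The result does not depend on the
isomorphism used. So the products $K_1\times\ldots\times K_n$ of members of
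these classes form a $G$-invariant $N$-class, which we take for $\K_\pi$.

If $\pi\cap\pi(S)$ is exceptional, then $G\in E_{\{2,3\}}$.
Lemma~\ref{Known}(c) gives a $G$-invariant $N$-class of $\{2,3\}$-Hall subgroups
of $N$, and we use this one class for all such $\pi$. Compatibility follows from
Lemma~\ref{Simple}(b) and Sylow's theorem, since an exceptional clique lies in
no larger clique of~$\Gamma(S)$.

\smallskip
For a clique $\pi$ of $\Delta$, the product
$\overline H_\pi=\prod_{r\in\pi}\overline P_r$ is a solvable $\pi$-Hall subgroup
of $G/N$. Let $M_\pi$ be its preimage in $G$. Call a $\pi$-subgroup $H$ of $G$ a
\emph{$\pi$-lift} if $HN=M_\pi$ and $H\cap N\in\K_\pi$. Every $\pi$-lift is a
solvable $\pi$-Hall subgroup of~$G$.

\smallskip
\emph{Step 2. The $\pi$-lifts form exactly one class under conjugation by $N$.
If $H$ is a $\pi$-lift and $\sigma\subseteq\pi$, then every $\sigma$-Hall
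subgroup of $H\cap M_\sigma$ is a $\sigma$-lift. Consequently every
$\sigma$-lift lies in a $\pi$-lift.}

Let $K\in\K_\pi$. Since $\K_\pi$ is $G$-invariant, $M_\pi=N\,N_{M_\pi}(K)$. So
$N_{M_\pi}(K)/K$ is an extension of the $\pi'$-group $N_N(K)/K$ by
$\overline H_\pi$. The $\pi$-lifts meeting $N$ in $K$ correspond to the
complements in this extension, and these exist and are conjugate under $N_N(K)$.
This gives the first assertion. A $\sigma$-Hall subgroup of $H\cap M_\sigma$
maps onto $\overline H_\sigma$ and meets $N$ in a $\sigma$-Hall subgroup of
$H\cap N$. So the second assertion follows from Step~1, and the third from the
first two.

\smallskip
\emph{Step 3. For every induced subgraph $\Delta'$ of $\Delta$ there is a Sylow
$\Delta'$-system $(P_r)$ of $G$ such that $\prod_{r\in\tau}P_r$ is a $\tau$-lift
for every clique $\tau$ of $\Delta'$.}

We use induction on the number of vertices, the empty graph being trivial. By
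Lemma~\ref{Known}(d), $\Delta'$ has a vertex $v$ whose neighbours form a clique
$\sigma$. Put $\pi=\sigma\cup\{v\}$, and choose $P_r$ for $r\ne v$ by the
induction hypothesis. If $\sigma$ is empty, take any $\{v\}$-lift for $P_v$.

Otherwise, use Step~2 to choose a $\pi$-lift $H$ containing the $\sigma$-lift
$K_v=\prod_{s\in\sigma}P_s$. For $r\in\sigma$, the subgroup
$\prod_{s\in\sigma\setminus\{r\}}P_s$ lies in the solvable group
$H\cap M_{\pi\setminus\{r\}}$, and hence in a $(\pi\setminus\{r\})$-Hall
subgroup $K_r$ of that group. For every $r\in\pi$, the subgroup $K_r$ is a
$(\pi\setminus\{r\})$-lift, and so an $r$-complement of $H$. Therefore
$$Q_s=\bigcap_{r\in\pi\setminus\{s\}}K_r,\qquad s\in\pi,$$
are pairwise permutable Sylow subgroups of $H$. For $s\in\sigma$ we have
$P_s\leq Q_s$, so $P_s=Q_s$. Put $P_v=Q_v$. Its image in $G/N$ is a Sylow
$v$-subgroup contained in
$\bigcap_{r\in\sigma}\overline H_{\pi\setminus\{r\}}=\overline P_v$, and thus
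equals $\overline P_v$. A clique $\tau$ containing $v$ is a subset of $\pi$. So
$\prod_{r\in\tau}P_r$ is a $\tau$-Hall subgroup of $H\cap M_\tau$, and it is a
$\tau$-lift by Step~2.

\smallskip
Step~3 with $\Delta'=\Delta$ gives the required system of $G$.\qed
\medskip

\noindent{\bfseries Proof of Corollary \ref{Criterion}.} Part (a) restates the
first assertion of Theorem~\ref{Main}. Parts (b) and (c) follow by applying
Theorem~\ref{Single} to each edge. For (d), the preimage in $G$ of an
$\{r,s\}$-Hall subgroup of $G/\Phi(G)$ is solvable, so it contains an
$\{r,s\}$-Hall subgroup of $G$. Now apply~(a).\qed
\medskip

\noindent{\bfseries Proof of Theorem \ref{OneFactor}.} We may assume that $G$
has a non-abelian composition factor $S$. Let $\pi$ be a pair of primes such
that $S\in E_\pi$ and $\pi\cap\pi(S)\ne\{2,3\}$. By Lemma~\ref{Simple}(b), $S$
has a $\pi$-Hall subgroup $K$ whose class is $\Aut(S)$-invariant. If
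$S\leq A\leq\Aut(S)$, then $A=S\,N_A(K)$, so $N_A(K)$ has $\pi'$-index in $A$.
Since $A/S$ is solvable, $N_A(K)$ is $\pi$-separable. Hence $A\in E_\pi$, and
Theorem~\ref{Single} yields $G\in E_\pi$.

In particular, a vertex of $\Gamma(G)$ outside $\pi(S)$ is adjacent to all other
vertices and lies on no hole. On $\pi(S)$ the graph $\Gamma(G)$ induces
$\Gamma(S)$, possibly with the edge $\{2,3\}$ deleted. So $\Gamma(G)$ is chordal
by Lemma~\ref{Simple}(a), and $G$ has a Sylow system by Theorem~\ref{Main}. The
last assertion follows from Theorem~\ref{Complete}.\qed
\medskip

\noindent{\bfseries Proof of Theorem \ref{Converse}.} Choose a hole of $\Delta$
and use the groups of Lemma~\ref{Encoding}. First let $n=0$,
$\beta=\xi_0\eta_0$ and $G=G(\beta)$, and let $R$ be the kernel of the map
$G\to X\times Y$. Then $G\notin E_\Delta$.

Since $R$ is a $2$-group and $G/R\in E_\Delta$, we have $G\in E_{\{r,s\}}$ for
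every edge. So (a) fails. In a composition series refining a chief series
through $R$, each group of induced automorphisms is trivial or is a simple
factor of $X\times Y$. All these satisfy $E_\Delta$, so (b) fails. Let $L$ be a
minimal supplement to $R$ in $G$. Then $L/\Phi(L)\simeq X\times Y\in E_\Delta$.
As $|G:L|$ is a power of $2$, a Sylow $\Delta$-system of $L$ would be one of
$G$. So $L\notin E_\Delta$, and (d) fails.

Next let $n=1$, $\beta_1=\xi_1\eta_0$ and $\beta_2=(\xi_0+\xi_1)\eta_0$. Both
forms are satisfiable, but the map $\beta=(\beta_1,\beta_2)$ is not. Forgetting
one coordinate of $w$ or the other presents $G(\beta)$ as a subdirect product of
$G(\beta_1)$ and $G(\beta_2)$. So (c) fails.

We turn to the decision problem. Membership and orders in permutation groups are
computable in polynomial time \cite{Seress}. Given generators of subgroups
$P_r$, one can therefore check that these are Sylow subgroups and that
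$|\langle P_r,P_s\rangle|=|P_r||P_s|$ for every edge. So the problem is in NP.

For hardness we start from the satisfiability of circuits of NAND gates. A
circuit with wires $1,\ldots,n$ is satisfiable if and only if the bilinear map
$\beta$ with the following components is satisfiable:
\begin{align*}
&\xi_i\eta_0+\xi_0\eta_i&&\text{for each wire }i,\\
&\xi_i\eta_0+\xi_0\eta_0+\xi_j\eta_l&&\text{for each gate with inputs }j,l
\text{ and output }i,\\
&\xi_i\eta_0+\xi_0\eta_0&&\text{for the output wire }i\text{ of the circuit}.
\end{align*}
For each component, retain only $x$, $y$, the corresponding coordinate of $w$,
and the coordinates of $u$ and $v$ whose indices occur in that component. By
\eqref{Product} this is a homomorphism from $G(\beta)$ to a group whose order is
bounded in terms of $X$ and $Y$, which are fixed. The kernels of these
homomorphisms intersect trivially. So the regular representations of their
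images give a faithful permutation representation of $G(\beta)$ of degree linear
in the size of the circuit.

The group $G(\beta)$ is generated by preimages of generators of $X\times Y$,
together with its elements $(1,1,u,v,w)$ in which just one coordinate of
$(u,v,w)$ is non-zero. The corresponding permutations can be written down in
polynomial time. By Lemma~\ref{Encoding}, the group they generate satisfies
$E_\Delta$ if and only if the circuit is satisfiable.\qed

\begin{thebibliography}{99}

\bibitem{AW} Z.~Arad, M.~B.~Ward, New criteria for the solvability of finite
groups, \emph{J. Algebra} {\bf 77} (1982), 234--246.

\bibitem{BFMY} C.~Beeri, R.~Fagin, D.~Maier, M.~Yannakakis, On the desirability
of acyclic database schemes, \emph{J. ACM} {\bf 30} (1983), 479--513.

\bibitem{BM} M.~Brou\'e, G.~Malle, Th\'eor\`emes de Sylow g\'en\'eriques pour
les groupes r\'eductifs sur les corps finis, \emph{Math. Ann.} {\bf 292} (1992),
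241--262.

\bibitem{BK} A.~A.~Buturlakin, A.~P.~Khramova, A criterion for the existence of
a solvable $\pi$-Hall subgroup in a finite group, \emph{Comm. Algebra} {\bf 48}
(2020); arXiv:1810.05350.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker,
R.~A.~Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{Dirac} G.~A.~Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem.
Univ. Hamburg} {\bf 25} (1961), 71--76.

\bibitem{EM} M.~Enguehard, J.~Michel, The Sylow subgroups of a finite reductive
group, arXiv:1602.01424.

\bibitem{GrossEx} F.~Gross, On the existence of Hall subgroups, \emph{J.
Algebra} {\bf 98} (1986), 1--13.

\bibitem{GrossHall} F.~Gross, On a conjecture of Philip Hall, \emph{Proc. London
Math. Soc.} (3) {\bf 52} (1986), 464--494.

\bibitem{GrossConj} F.~Gross, Conjugacy of odd order Hall subgroups, \emph{Bull.
London Math. Soc.} {\bf 19} (1987), 311--319.

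\bibitem{Hall37} P.~Hall, On the Sylow systems of a soluble group, \emph{Proc.
London Math. Soc.} (2) {\bf 43} (1937), 316--323.

\bibitem{Hall56} P.~Hall, Theorems like Sylow's, \emph{Proc. London Math. Soc.}
(3) {\bf 6} (1956), 286--304.

\bibitem{LS} M.~Lohrey, G.~S\'enizergues, When is a graph product of groups
virtually-free?, \emph{Comm. Algebra} {\bf 35} (2007), 617--621.

\bibitem{Malle} G.~Malle, Height $0$ characters of finite groups of Lie type,
\emph{Represent. Theory} {\bf 11} (2007), 192--220.

\bibitem{MRV} N.~Ch.~Manzaeva, D.~O.~Revin, E.~P.~Vdovin, The Hall property
$\mathcal{D}_\pi$ is inherited by overgroups of $\pi$-Hall subgroups,
arXiv:1808.03536.

\bibitem{RV06} D.~O.~Revin, E.~P.~Vdovin, Hall subgroups of finite groups,
\emph{Contemp. Math.} {\bf 402} (2006), 229--263.

\bibitem{RV} D.~O.~Revin, E.~P.~Vdovin, An existence criterion for Hall
subgroups of finite groups, \emph{J. Group Theory} {\bf 14} (2011), 93--101;
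arXiv:0803.3868.

\bibitem{Frattini} D.~O.~Revin, E.~P.~Vdovin, Frattini argument for Hall
subgroups, \emph{J. Algebra} {\bf 414} (2014), 95--104.

\bibitem{Seress} \'A.~Seress, \emph{Permutation group algorithms}, Cambridge
University Press, 2003.

\bibitem{VR02} E.~P.~Vdovin, D.~O.~Revin, Hall subgroups of odd order in finite
groups, \emph{Algebra and Logic} {\bf 41} (2002), 8--29.

\bibitem{Survey} E.~P.~Vdovin, D.~O.~Revin, Theorems of Sylow type,
\emph{Russian Math. Surveys} {\bf 66} (2011), 829--870.

\bibitem{Vor} N.~N.~Vorob'ev, Consistent families of measures and their
extensions, \emph{Theory Probab. Appl.} {\bf 7} (1962), 147--163.

\bibitem{YB} N.~Yang, A.~A.~Buturlakin, A generalization of the Arad--Ward
theorem on Hall subgroups, arXiv:2501.05865.

\end{thebibliography}

\end{document}
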